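\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{examples}{Examples}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The threshold for uniqueness in law]{Non-local SDEs with critical drifts:\\ the threshold for uniqueness in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
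We consider $\alpha$-stable SDEs, $1<\alpha\le2$, whose drift is small in the critical parabolic Morrey class with exponent $q$. Kinzebulatov and Yue proved, for $q>1$, weak existence and uniqueness among solutions obeying Krylov-type bounds. We show that uniqueness holds among all weak solutions if $q\ge d+\alpha-1$, and that it can fail for every $q<d+\alpha-1$, however small the drift is. For all $q>\alpha-1$ we construct the Feller propagator and prove uniqueness under an almost sure integrability condition. Uniqueness is also unconditional for small Hardy-type drifts and for all drifts in $L^{d/(\alpha-1)}(\R^d)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We ask whether the SDE
\begin{equation}\label{sde}
X_t=x+\int_s^t b(u,X_u)\,du+Z_t-Z_s,\qquad s\le t\le T,
\end{equation}
determines the law of $X$ when the Borel drift $b:\R^{1+d}\to\R^d$ has scaling-critical singularities. Here $d\ge2$, and $Z$ is the L\'evy process with generator $-A$, where $A=(-\Delta)^{\alpha/2}$ and $1<\alpha\le2$. Throughout,
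\[
\gamma:=\alpha-1 .
\]

\begin{definition*}
For $z=(t,x)$ let $Q_r(z)=(t-r^\alpha,t+r^\alpha)\times B_r(x)$. For $q>\gamma$ the critical Morrey norm is
\[
[f]_q:=\sup_{r>0,\ z\in\R^{1+d}}r^{\gamma}\Big(\fint_{Q_r(z)}|f|^{q/\gamma}\Big)^{\gamma/q}.
\]
\end{definition*}

This norm is non-decreasing in $q$. It is equivalent to the quantity $\||f|^{1/\gamma}\|_{E_q}^{\gamma}$ of Kinzebulatov and Yue \cite{KY}. Their main theorem assumes that $\alpha<2$ and that the unbounded part of $b$ has small norm $[\,\cdot\,]_q$ for some $q>1$. It provides a Feller family of weak solutions to \eqref{sde}. These are unique among the solutions for which, with a fixed $p>d+1$,
\begin{equation}\label{KYclass}
\E\int_s^T|f(t,X_t)|\,dt\le K\|f\|_p,\qquad
\E\int_s^T|bf|(t,X_t)\,dt\le K\||b|^{1/p}f\|_p
\end{equation}
for all test functions $f$. (The drift has the opposite sign in \cite{KY}, which is immaterial.) We find exactly for which $q$ such a side condition can be dropped.

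\begin{examples}
1.~Hardy-type drifts: $|b|\le\sum_i\kappa_i\dist(x,\Pi_i)^{-\gamma}$, where $\sum_i\kappa_i$ is small and the $\Pi_i$ are affine subspaces of codimension larger than $\gamma$. Here $[b]_q\le C\sum_i\kappa_i$ when $q$ is below all the codimensions. The drift $\pm\kappa x|x|^{-\alpha}$, the series with a dense set of poles and the many-particle drift from the introduction of \cite{KY} are of this type. For $\alpha<2$ so is $\kappa|x_1|^{-\gamma}e_1$, which requires $q<1$.

2.~Singularities in time: $|b|\le V(t)$ with $[V]_q$ small, such as $V=\kappa|t-t_0|^{-\gamma/\alpha}$ with $q<\alpha$.

3.~The critical Lebesgue class: $|b|\le V(x)$ with $V\in L^{d/\gamma}(\R^d)$. Here $[V]_d\le C\|V\|_{d/\gamma}$.

4.~A moving pole: $|b|\le\kappa|x-y(t)|^{-\gamma}$ with $y$ Borel. Here $[b]_q\le C\kappa$ for $q<d$.
\end{examples}

The results can be summarized as follows; see Theorems \ref{thm1}--\ref{thm3} for the precise statements.

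\begin{theorem*}
Let the unbounded part of $b$ have small norm $[\,\cdot\,]_q$, where $q>\alpha-1$.
\begin{enumerate}[label=\rm(\roman*)]
\item SDE \eqref{sde} has a Feller family of weak solutions. They are unique among the solutions along which $|b|^{1+\eta}$ is almost surely integrable, for a small $\eta>0$ fixed in advance.
\item If $q\ge d+\alpha-1$, and also in Examples 1--3, they are unique among all weak solutions.
\item For every $q<d+\alpha-1$ uniqueness in law can fail. This happens already for drifts as in Example 4, with $[b]_q$ and $\kappa$ arbitrarily small.
\end{enumerate}
\end{theorem*}

\subsection{Literature}
1.~For $\alpha<2$, weak well-posedness is due to Portenko \cite{P} for $|b|\in L^p(\R^d)$ with $p>d/\gamma$, and to Kim--Song \cite{KS} and Chen--Wang \cite{CW} for the Kato class. Critical drifts were treated by Kinzebulatov--Madou \cite{KM} in the time-independent case, and then in \cite{K2,KY}. The uniqueness statements there are conditional, as is the one in the subsequent paper \cite{JKY} on kinetic SDEs.

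2.~For $\alpha=2$, conditional uniqueness was proved by R\"ockner--Zhao \cite{RZ} for small drifts in $L^\infty_tL^{d,\infty}_x$, and by Kinzebulatov \cite{K1} for the Morrey class with $q>1$. The closest result to (ii) is Krylov's \cite{Kr2}. He proves unconditional uniqueness, with VMO diffusion coefficients, in mixed-norm Morrey classes that include the case $q\ge d+1$. Thus the Morrey and Lebesgue parts of (ii) are new only for $\alpha<2$. Assertion (iii) shows that Krylov's exponent $d+1$ is optimal.

3.~Krylov's proof rests on the Aleksandrov--Krylov estimate for It\^o processes with integrable drift \cite{Kr1}. For L\'evy noise, Butkovsky--Gallay \cite{BG} obtained occupation bounds of this kind by stochastic sewing. In the scale $L^\ell(\R^{1+d})$ their condition reads $\ell>1+d/\gamma$. Proposition \ref{prop1} reaches the endpoint.

4.~Non-uniqueness in law is known for supercritical drifts; see Galeati--Gerencs\'er \cite{GG} and, by convex integration, L\"u--R\"ockner \cite{LR} and L\"u \cite{L}. That method goes back to work on transport equations by Modena--Sz\'ekelyhidi \cite{MSz}, Modena--Sattig \cite{MS} and Bru\`e--Colombo--De Lellis \cite{BCD}. We know of no earlier example with small critical norm, even for $\alpha=2$. The preprints \cite{HR,LZ}, whose full texts we have not consulted, address the failure of pathwise uniqueness and of strong solvability.

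\subsection{Proofs}
For (i) we replace $|b|$ by an $A_1$ majorant $W$ and use $W^\eta$ as a pointwise barrier for gradients. The majorant and the potential estimate come from the proofs of Adams' inequality in \cite{A,Kr3,K2}. We apply them along the paths of the process instead of in $L^p$.

For (ii) we follow the outline of \cite{Kr2}. An endpoint occupation estimate shows that every solution has a moderated drift, in the terminology of \cite{Kr4}, and this improves the integrability of its occupation measure. The non-local occupation estimate comes from the gradient bound of Lemma \ref{lem_grad}, which replaces the Monge--Amp\`ere equation.

For (iii) we apply convex integration to the Fokker--Planck equation, with concentrated moving blocks as in \cite{MS}. At critical scaling the diffusion is not a small error. However, the flux that holds a fast parcel of mass together has mean zero, so it adds to the $L^1$ norm of the total flux only at higher order. (Compare Nash's construction \cite{N}.) A small critical drift therefore absorbs a fixed fraction of the error at each step.

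\subsection{Notations}\label{notations}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Constants $C$ depend only on $d$, $\alpha$ and the fixed exponents.

\item We write $P_t=e^{-tA}$, $p_t$ for its kernel, $\Phi=p_1$ and $\Phi_r=p_{r^\alpha}=r^{-d}\Phi(\cdot/r)$. We have
\begin{equation}\label{kernel}
p_t(x)\le\frac{Ct}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad
|\nabla p_t(x)|\le\frac{Ct}{(t^{1/\alpha}+|x|)^{d+\alpha+1}},
\end{equation}
and for $\alpha<2$ the first bound is two-sided; see \cite{BJ}.

\item A \emph{perturbed stable process} is an adapted process
\[
Y_t=Y_s+\int_s^t\beta_u\,du+Z_t-Z_s,\qquad t\ge s .
\]
Here $Z$ is a L\'evy process with generator $-A$ relative to the filtration $(\F_t)$, the variable $Y_s$ is arbitrary, and $\beta$ is progressively measurable and a.s.\ locally integrable. A \emph{weak solution} is such a process with $\beta_t=b(t,Y_t)$ for $t\le T$. We continue it past $T$ with $\beta=0$.

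\item Two operations preserve the class of perturbed stable processes. \emph{Stopping the drift} replaces $\beta_t$ by $\beta_t\one_{t\le\sigma}$ for a stopping time $\sigma$. \emph{Conditioning} restarts $Y$ at time $t$ under $\PP(\cdot\mid\Gamma)$, $\Gamma\in\F_t$. It turns linear inequalities for expectations into inequalities for conditional expectations.

\item If $\varphi\in C^{1,2}$ has bounded derivatives and $\E\int_s^t|\beta|<\infty$, It\^o's formula gives
\begin{equation}\label{ito}
\E[\varphi(t,Y_t)-\varphi(s,Y_s)]=\E\int_s^t(\partial_u\varphi-A\varphi+\beta_u\cdot\nabla\varphi)(u,Y_u)\,du .
\end{equation}
The function $\varphi$ may be unbounded, since $\E|Z_h-Z_0|=Ch^{1/\alpha}$. For $\varphi=\varphi(x)$ it follows that
\begin{equation}\label{lip}
\Big|\E\int_s^{s+h}A\varphi(Y_t)\,dt\Big|\le C\|\nabla\varphi\|_\infty\Big(h^{1/\alpha}+\E\int_s^{s+h}|\beta_t|\,dt\Big).
\end{equation}
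\end{enumerate}

\section{Main results}

The hypothesis on the drift is:
\begin{enumerate}
\item[($\mathbf H$)] $|b|\le V+M$ a.e., where $V\ge0$, $[V]_q\le\delta$, and $M>0$ is a constant.
\end{enumerate}
Fix $T>0$.

\begin{theorem}[The full Morrey scale]\label{thm1}
Let $q>\gamma$ and $0<\eta<\min\{1,q/\gamma-1\}$. There is $\delta=\delta(d,\alpha,q,\eta)>0$ such that {\rm($\mathbf H$)} implies the following.
\begin{enumerate}[label=\rm(\roman*)]
\item {\rm(Weak existence)} For all $0\le s<T$ and $x\in\R^d$, SDE \eqref{sde} has a weak solution, with law $\PP_{s,x}$, such that
\[
\sup_{s,x}\E_{s,x}\int_s^T|b(t,X_t)|^{1+\eta}dt<\infty .
\]
\item {\rm(Feller propagator)} These solutions form a Markov family, and $P^{s,t}g(x):=\E_{s,x}g(X_t)$ is a strongly continuous backward Feller propagator on the space $C_\infty$ of continuous functions vanishing at infinity.
\item {\rm(Uniqueness class)} Every weak solution of \eqref{sde} that satisfies
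\begin{equation}\label{class}
\int_s^T|b(t,X_t)|^{1+\eta}dt<\infty\quad\text{a.s.}
\end{equation}
has law $\PP_{s,x}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bounds \eqref{KYclass} extend to Borel functions. With $f=|b|^\eta\one_{[s,T]\times B_R}$ they imply \eqref{class} whenever $1+\eta p\le q/\gamma$. So the uniqueness class of \cite{KY} is contained in \eqref{class}. For $\eta=0$, condition \eqref{class} is part of the definition of a solution.
\end{remark}

\begin{theorem}[Unconditional uniqueness]\label{thm2}
Let $q>\gamma$. There is $\delta=\delta(d,\alpha,q)>0$ with the following property. Suppose that
\[
|b(t,x)|\le V_1(t,x)+V_2(x)+V_3(t)+\sum_{i=1}^\infty\kappa_i\dist(x,\Pi_i)^{-\gamma}+M\quad\text{a.e.},
\]
where all terms are non-negative, the $\Pi_i$ are affine subspaces of codimension larger than $\gamma$, and
\[
V_2\in L^{d/\gamma}(\R^d),\qquad [V_1]_{d+\alpha-1}+[V_3]_q+\sum_i\kappa_i\le\delta .
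\]
Then, for every $(s,x)$, SDE \eqref{sde} has a weak solution and all its weak solutions have the same law. These laws define a strongly continuous Feller propagator.
\end{theorem}

\begin{theorem}[Non-uniqueness below the threshold]\label{thm3}
Let $\gamma<q<d+\alpha-1$ and $\delta>0$. There are a Borel drift $b$, vanishing for $t\notin[1,2]$, and a Borel function $y:\R\to\R^d$ such that
\[
[b]_q\le\delta,\qquad \sup_t\|b(t,\cdot)\|_{L^{d/\gamma}(\R^d)}\le\delta,\qquad |b(t,x)|\le\delta|x-y(t)|^{-\gamma},
\]
and, for every $x\in\R^d$, SDE \eqref{sde} on $[0,2]$ has two weak solutions with different laws.
\end{theorem}

\begin{remark}
For $\alpha=2$ this drift is arbitrarily small in $L^\infty_tL^d_x$. Hence the side conditions in the uniqueness theorems of \cite{RZ,K1} cannot simply be deleted either.
\end{remark}

\begin{remark}
The drift of Theorem \ref{thm3} depends on time in an essential way. We do not decide unconditional uniqueness for general time-independent Morrey or weak Lebesgue drifts. As in \cite{KY}, the smallness constants are not explicit.
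\end{remark}

\section{Krylov bound from bounded variation}

Put $\nu:=\gamma/d\in(0,1)$ and $\ell_*:=1+d/\gamma$. The exponents $\ell_*$ and $1+\nu$ are conjugate.

\begin{proposition}\label{prop1}
Let $Y$ be a perturbed stable process, $h>0$ and $B:=\E\int_s^{s+h}|\beta_t|dt<\infty$. For Borel $f,g\ge0$,
\begin{align}
\E\int_s^{s+h}f(t,Y_t)\,dt&\le C\|f\|_{L^{\ell_*}(\R^{1+d})}\,(h^{1/\alpha}+B)^{1-1/\ell_*},\label{kr1}\\
\E\int_s^{s+h}g(Y_t)\,dt&\le C\|g\|_{L^{d/\gamma}(\R^d)}\,(h^{1/\alpha}+B).\label{kr2}
\end{align}
\end{proposition}

Stopping the drift, we see from \eqref{kr1} that every perturbed stable process spends zero time in each null subset of $\R^{1+d}$. We use this below without comment.

\begin{lemma}\label{lem_grad}
For every probability measure $\mu$ on $\R^d$ and every $x$,
\[
\int_0^\infty\big|\nabla P_\tau[(P_\tau\mu)^\nu](x)\big|\,d\tau\le C .
\]
\end{lemma}

\begin{proof}
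We may take $x=0$. Substitute $\tau=r^\alpha$. Since $1+d\nu=\alpha$, the integral equals $\alpha\int_0^\infty|J(r)|\frac{dr}r$, where
\[
J(r)=\int\nabla\Phi(y)\,g_r(y)^\nu dy,\qquad g_r(y)=\int\Phi(y-z/r)\,\mu(dz).
\]
Define the non-decreasing function
\[
a(r)=\int\frac{r}{r+|z|}\,\mu(dz)\in(0,1],\qquad\text{so that}\qquad ra'(r)=\int\frac{|z|/r}{(1+|z|/r)^2}\,\mu(dz).
\]
As $\Phi$ is even, $\int\Phi^\nu\nabla\Phi=0$, and we may subtract $(a\Phi)^\nu$ from $g_r^\nu$ in $J$. We have $|\xi^\nu-1|\le|\xi-1|$ for $\xi\ge0$. Also $|\nabla\Phi|\Phi^{\nu-1}\le C(1+|y|)^{-1}$, by \eqref{kernel} if $\alpha<2$ and by direct computation if $\alpha=2$. Therefore
\[
|J(r)|\le Ca(r)^{\nu-1}\int\frac{|g_r(y)-a(r)\Phi(y)|}{1+|y|}\,dy .
\]
Next,
\[
\int\Big|\Phi(y-z)-\frac{\Phi(y)}{1+|z|}\Big|\frac{dy}{1+|y|}\le\frac{C|z|}{(1+|z|)^2}.
\]
For $|z|\le1$ this follows from $\nabla\Phi\in L^1$. For $|z|>1$ it follows from $1+|z|\le(1+|y|)(1+|y-z|)$ and $\int|y|\Phi<\infty$. Replace $z$ by $z/r$ and integrate against $\mu$. This gives $|J(r)|\le Ca^{\nu-1}ra'$, and $\int_0^\infty a^{\nu-1}a'\,dr\le1/\nu$.
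\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $s=0$. It suffices to treat $f,g\in C_c$, since a finite measure that is bounded on $C_c$ in an $L^\ell$ norm has a density in $L^{\ell'}$. Fix $0<\tau_0<h$.

\emph{Proof of \eqref{kr1}.} Let $\mu_t$ be the law of $Y_t$, and put
\[
w(t,\tau,y)=P_\tau\mu_t(y)=\E\,p_\tau(Y_t-y),\qquad N(t,\tau)=\int w^{1+\nu}dy\le\|p_\tau\|_\infty^\nu=C\tau^{-\gamma/\alpha}.
\]
By \eqref{ito}, $w$ is absolutely continuous in $t$ and $\partial_tw-\partial_\tau w=\E[\beta_t\cdot\nabla p_\tau(Y_t-y)]$. On $[0,h]\times[\tau_0,h]\times\R^d$ the function $w$ is bounded and both derivatives are integrable. Hence
\[
\partial_tN-\partial_\tau N=(1+\nu)\,\E\big[\beta_t\cdot\nabla P_\tau[(P_\tau\mu_t)^\nu](Y_t)\big].
\]
Integrate over $[0,h]\times[\tau_0,h]$ and apply Lemma \ref{lem_grad}:
\[
\int_0^hN(t,\tau_0)\,dt\le\int_0^hN(t,h)\,dt+\int_{\tau_0}^hN(0,\tau)\,d\tau+CB\le C(h^{1/\alpha}+B).
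\]
By H\"older's inequality, \eqref{kr1} holds with $P_{\tau_0}f$ in place of $f$ on the left. Let $\tau_0\downarrow0$.

\emph{Proof of \eqref{kr2}.} Normalize $g$ so that $\mu=g^{1/\nu}dx$ is a probability measure. Put
\[
K_\tau=P_\tau[(P_\tau\mu)^\nu],\qquad\varphi=\int_{\tau_0}^hK_\tau\,d\tau\in C_b^\infty .
\]
Lemma \ref{lem_grad} gives $\|\nabla\varphi\|_\infty\le C$. Jensen's inequality gives $P_{2\sigma}K_\tau\le K_{\tau+\sigma}$, so
\[
P_{2\sigma}\varphi-\varphi\le\int_h^{h+\sigma}K_\tau\,d\tau-\int_{\tau_0}^{\tau_0+\sigma}K_\tau\,d\tau .
\]
Dividing by $\sigma\downarrow0$, we get $2A\varphi\ge K_{\tau_0}-K_h\ge K_{\tau_0}-Ch^{-\gamma/\alpha}$. Now apply \eqref{lip}, and note that $K_{\tau_0}\to g$ uniformly as $\tau_0\downarrow0$.
\end{proof}

The following consequence is a compactness argument of a standard type, cf.\ \cite{Kr1,BG}.

\begin{lemma}\label{lem_stab}
Let $X^n$ be weak solutions on $[s,T]$ with drifts $b_n\to b$ a.e., whose initial laws converge weakly. Suppose that the functions $b_n(t,X^n_t)$ are uniformly integrable with respect to $dt\,d\PP$. Then a subsequence can be realized on one probability space, together with a weak solution $X$ with drift $b$, so that $X^n_t\to X_t$ a.s.\ for each $t$ and $b_n(t,X^n_t)\to b(t,X_t)$ in $L^1(dt\,d\PP)$.
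\end{lemma}

\begin{proof}
By uniform integrability the processes $\psi^n=\int_s^\cdot b_n(t,X^n_t)dt$ are tight in $C([s,T])$. By Skorokhod's theorem we may assume that $(X^n_s,\psi^n,Z^n)\to(X_s,\psi,Z)$ a.s.\ in $\R^d\times C\times D$. Put $X=X_s+\psi+Z-Z_s$. Since $Z$ has no fixed jumps, $Z^n_t\to Z_t$ and $X^n_t\to X_t$ a.s.\ for each $t$. Independence passes to the limit, so $Z$ is a L\'evy process in the filtration generated by $(X,Z)$. Estimate \eqref{kr1} holds for $X^n$ with a right-hand side independent of $n$, hence also for $X$.

Let $f_n=b_n/(1+|b_n|)$ and $f=b/(1+|b|)$. For continuous $\hat f$ with $|\hat f|\le1$,
\begin{align*}
\E\int_s^T|f_n(t,X^n_t)-f(t,X_t)|\,dt
&\le\E\int_s^T|\hat f(t,X^n_t)-\hat f(t,X_t)|\,dt+K\|f_n-\hat f\|+K\|f-\hat f\|\\
&\quad+2\int_s^T\big(\PP(|X^n_t|\ge R)+\PP(|X_t|\ge R)\big)dt,
\end{align*}
with norms in $L^{\ell_*}([s,T]\times B_R)$ and $K$ independent of $n,R$. Let $n\to\infty$, then $\hat f\to f$, then $R\to\infty$. We find that $b_n(t,X^n_t)\to b(t,X_t)$ in measure, and so in $L^1$. Thus $\psi=\int_s^\cdot b(t,X_t)dt$.
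\end{proof}

\section{A barrier from Morrey}

Assume ($\mathbf H$), let $\eta$ be as in Theorem \ref{thm1}, and put $\ell=q/\gamma$. Let $\mathcal Mf(z)=\sup_r\fint_{Q_r(z)}|f|$, and define
\[
W:=(\mathcal MV^\ell)^{1/\ell}+M,\qquad r_0:=(\delta/M)^{1/\gamma},\qquad h_0:=r_0^\alpha,\qquad\vartheta:=1-\frac{\gamma(1+\eta)}{\alpha}>0 .
\]
Then $|b|\le W$ a.e.

\begin{proposition}\label{prop2}
Let $\delta\le\delta(d,\alpha,q,\eta)$ and $h\le h_0$. Let $Y$ be a perturbed stable process such that $|\beta_t|\le W(t,Y_t)$ a.e.\ and $\int_s^{s+h}|\beta_t|^{1+\eta}dt<\infty$ a.s. Then
\begin{equation}\label{apriori}
\E\int_s^{s+h}W^{1+\eta}(t,Y_t)\,dt\le C\delta^{1+\eta}h^\vartheta,\qquad \E\int_s^{s+h}|\beta_t|\,dt\le C\delta h^{1/\alpha}.
\end{equation}
\end{proposition}

For a terminal time $t_1$ and $t\in[t_1-h_0,t_1]$ put
\[
Gf(t,\cdot)=\int_t^{t_1}p_{u-t}*f(u,\cdot)\,du,\qquad If(t,\cdot)=\int_t^{t_1}|\nabla p_{u-t}|*|f(u,\cdot)|\,du .
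\]
Wherever $If<\infty$, we define $\nabla Gf$ by differentiating the kernel.

\begin{lemma}\label{lem_pot}
Let $U=W\wedge k$, where $M\le k\le\infty$. Then
\[
G(U^{1+\eta})\le C\delta^{1+\eta}(t_1-t)^\vartheta,\qquad I(U^{1+\eta})\le C\delta\,U^\eta .
\]
\end{lemma}

\begin{proof}
We first show, by the argument of Coifman--Rochberg \cite{CR}, that
\begin{equation}\label{avg}
\fint_{Q_r(z)}U^{1+\eta}\le C\min\{U(z),\,\delta(r\wedge r_0)^{-\gamma}\}^{1+\eta}.
\end{equation}
Let $S=\sup_{\rho\ge r}\fint_{Q_\rho(z)}V^\ell$, so that $S^{1/\ell}\le\min\{W(z),\delta r^{-\gamma}\}$. Split $V^\ell=f_1+f_2$ with $f_1=V^\ell\one_{Q_{2r}(z)}$. On $Q_r(z)$ we have $\mathcal Mf_2\le CS$. The operator $\mathcal M$ is of weak type $(1,1)$ and $\theta:=(1+\eta)/\ell<1$, so Kolmogorov's inequality gives $\fint_{Q_r(z)}(\mathcal Mf_1)^\theta\le CS^\theta$. Since $M=\delta r_0^{-\gamma}\le W$, we obtain \eqref{avg} for $W$, and therefore for $W\wedge k$.

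To estimate $G$, cut the domain into the slabs $r^\alpha/2<u-t\le r^\alpha$, where $r^\alpha=2^{-j}(t_1-t)$, $j\ge0$. Cover each slab by a lattice of cylinders of radius $r$. By \eqref{kernel}, the suprema of the kernel over the resulting pieces add up to at most $Cr^{-d}$. By \eqref{avg}, the slab contributes at most $Cr^\alpha(\delta r^{-\gamma})^{1+\eta}=C\delta^{1+\eta}r^{\alpha\vartheta}$. Sum over $j$.

The kernel of $I$ at $z$ is at most $C(r\wedge r_0)^\alpha r^{-d-\alpha-1}$ on $Q_{r}(z)\setminus Q_{r/2}(z)$. Suppose that $U(z)<\infty$ and write $U(z)=\delta r_*^{-\gamma}$, so that $r_*\le r_0$. Summing over dyadic $r$ and using \eqref{avg}, we get
\[
I(U^{1+\eta})(z)\le C\sum_{r\le r_*}r^\gamma U(z)^{1+\eta}+C\sum_{r_*<r\le r_0}\delta^{1+\eta}r^{-\gamma\eta}+C\sum_{r>r_0}\frac{r_0^\alpha}{r}M^{1+\eta}\le C\delta U(z)^\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
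Stopping the drift and using monotone convergence, we may assume that $B:=\E\int_s^{s+h}|\beta_t|^{1+\eta}dt$ is finite. Take $t_1=s+h$. For $f\in C_c^\infty$, formula \eqref{ito} gives
\begin{equation}\label{duh}
\E\int_s^{t_1}f(t,Y_t)\,dt=\E\,Gf(s,Y_s)+\E\int_s^{t_1}\beta_t\cdot\nabla Gf(t,Y_t)\,dt .
\end{equation}
Since $\|\nabla p_t\|_1=Ct^{-1/\alpha}$ is integrable at $0$, each term is the integral of $f$ against a finite signed measure. So \eqref{duh} holds for bounded Borel $f$.

Take $f=U^{1+\eta}$ with $U=W\wedge k$, $k<\infty$, and denote the left-hand side by $J_k$. By Lemma \ref{lem_pot} and the inequality $|\beta|U^\eta\le|\beta|^{1+\eta}+U^{1+\eta}$,
\[
J_k\le C\delta^{1+\eta}h^\vartheta+C\delta(B+J_k).
\]
If $C\delta\le1/3$, we absorb $J_k$ and let $k\to\infty$ to get $J_\infty\le C\delta^{1+\eta}h^\vartheta+B/2<\infty$. As $B\le J_\infty$, the first inequality in \eqref{apriori} follows. The second follows from the first by H\"older's inequality.
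\end{proof}

\section{Proof of Theorem \ref{thm1}}

\emph{Proof of} (i). Put $b_n(z)=n\int_{1/n}^{2/n}\big(\fint_{Q_r(z)}b\big)dr$. This is the convolution of $b$ with a bounded, compactly supported kernel that is Lipschitz in $x$. Hence $b_n$ is bounded and Lipschitz in $x$. Also $|b_n|\le W$ and $b_n\to b$ a.e. Let $X^n$ be the strong solution with drift $b_n$. Proposition \ref{prop2}, applied on consecutive intervals, bounds $\E\int_s^T|b_n(t,X^n_t)|^{1+\eta}dt$ uniformly in $n,s,x$. Lemma \ref{lem_stab} and Fatou's lemma give (i).

\smallskip
\emph{Proof of} (iii). Fix $t_1\le T$ and $g\in C_c^\infty(\R^d)$. Consider the Banach space of vector fields $v$ on $[t_1-h_0,t_1]\times\R^d$ with norm $\|v/W^\eta\|_\infty$. It contains the bounded fields, since $W\ge M$. By Lemma \ref{lem_pot}, the map $v\mapsto\nabla G(b\cdot v)$ has norm at most $C\delta<1$ on this space. So there is a unique $v$ in it with
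\[
v=\nabla P_{t_1-t}\,g+\nabla Gf\quad\text{a.e.},\qquad f:=b\cdot v .
\]
Put $u=P_{t_1-t}\,g+Gf$. The function $u$ is bounded and does not depend on any choice of solution.

Let $X$ satisfy \eqref{class}, and let $s\vee(t_1-h_0)\le t_0\le t_1$. By Proposition \ref{prop2}, $W^{1+\eta}(t,X_t)$ is integrable with respect to $dt\,d\PP$. By Lemma \ref{lem_pot}, both $|f|$ and $|b|\,If$ are bounded by a multiple of $W^{1+\eta}$, and $G|f|$ is bounded. Truncating $f$ and using dominated convergence, we see that \eqref{duh} holds for this $f$ on $[t_0,t_1]$. Add to it \eqref{ito} for $\varphi=P_{t_1-t}\,g$:
\[
\E g(X_{t_1})+\E\int_{t_0}^{t_1}f(t,X_t)\,dt=\E u(t_0,X_{t_0})+\E\int_{t_0}^{t_1}(b\cdot v)(t,X_t)\,dt .
\]
The integrals cancel. By conditioning,
\begin{equation}\label{markov}
\E[g(X_{t_1})\mid\F_{t_0}]=u(t_0,X_{t_0}).
\end{equation}
Applied to the solution from (i) started at $(t_0,y)$, this says that $u(t_0,y)=P^{t_0,t_1}g(y)$. Thus $X$ is Markov with transition operators $P^{t_0,t_1}$ over steps of length at most $h_0$. This determines its finite-dimensional distributions.

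\smallskip
\emph{Proof of} (ii). The Markov property and the identity $P^{s,t}P^{t,t'}=P^{s,t'}$ follow from \eqref{markov}. The function $u$ above is jointly continuous. Indeed, the part of the integral $Gf(t,x)$ over $[t,t+\varepsilon]$ is $O(\varepsilon^\vartheta)$ uniformly, by Lemma \ref{lem_pot}. The remaining part is continuous by dominated convergence, because $f$ is uniformly locally integrable.

By \eqref{apriori}, $\E_{s,x}|X_t-x|\le C(t-s)^{1/\alpha}$ for $t-s\le h_0$. It follows that $u(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$, so that $t\mapsto P^{t,t_1}g$ is continuous in $C_\infty$ on $[t_1-h_0,t_1]$. It also follows that $\|P^{s,t}g-g\|_\infty\le C\|\nabla g\|_\infty(t-s)^{1/\alpha}$. This gives continuity in the second time variable, uniformly in the first. Density of $C_c^\infty$ in $C_\infty$ and the propagator identity finish the proof. \qed

\section{Proof of Theorem \ref{thm2}}

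\subsection{Linear occupation bounds}
For $V\ge0$ let $\mathcal K(V)$ be the least constant such that
\[
\E\int_s^{s+h}V(t,Y_t)\,dt\le\mathcal K(V)\Big(h^{1/\alpha}+\E\int_s^{s+h}|\beta_t|\,dt\Big)
\]
for all $s$, $h$ and all perturbed stable processes with $\E\int_s^{s+h}|\beta|<\infty$. The functional $\mathcal K$ is countably subadditive.

\begin{lemma}\label{lem_lin}
For the functions in Theorem \ref{thm2},
\[
\mathcal K(V_1)\le C[V_1]_{d+\gamma},\quad \mathcal K(V_2)\le C\|V_2\|_{d/\gamma},\quad \mathcal K(V_3)\le C[V_3]_q,\quad \mathcal K(\dist(\cdot,\Pi_i)^{-\gamma})\le C .
\]
\end{lemma}

\begin{proof}
The second bound is \eqref{kr2}, and the third is H\"older's inequality.

For the fourth, let $\varphi=\dist(\cdot,\Pi_i)$ and $\varphi_\varepsilon=(\varphi^2+\varepsilon^2)^{1/2}$. The function $\varphi_\varepsilon$ is convex and $1$-Lipschitz, with bounded second derivatives. Hence $-A\varphi_\varepsilon\ge0$. Moreover $\liminf_{\varepsilon\to0}(-A\varphi_\varepsilon)\ge c\varphi^{-\gamma}$ off $\Pi_i$, with $c=c(d,\alpha)>0$. For $\alpha=2$ this holds because $\Delta\varphi=(k-1)/\varphi$, where $k\ge2$ is the codimension. For $\alpha<2$, Fatou's lemma bounds the lower limit from below by a positive multiple of
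\[
\int\big(\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big)|z|^{-d-\alpha}dz,
\]
which is a positive multiple of $\varphi(x)^{-\gamma}$ by symmetry and homogeneity. Apply \eqref{lip} to $\varphi_\varepsilon$ and use Fatou's lemma.

For the first bound we need \eqref{kr1} after a stopping time $\tau$. If $\Gamma\in\F_\tau$ and $\tau\le1$ on $\Gamma$, then
\begin{equation}\label{kr3}
\E\,\one_\Gamma\int_\tau^{\tau+1}f(t,Y_t)\,dt\le C\|f\|_{\ell_*}\PP(\Gamma)^{1/\ell_*}\Big(\PP(\Gamma)+\E\,\one_\Gamma\int_\tau^{\tau+1}|\beta_t|\,dt\Big)^{1-1/\ell_*}.
\end{equation}
Indeed, $Y_{\tau+\cdot}$ is a perturbed stable process under $\PP(\cdot\mid\Gamma)$. For $f\in C_c$, replace $f(\tau+t,Y_{\tau+t})$ by $f(\tau'+t,Y_{\tau+t})$, where $\tau'$ is $\F_\tau$-measurable and takes finitely many values. Apply \eqref{kr1} on each level set of $\tau'$, add the results by H\"older's inequality, and let $\tau'\to\tau$. Borel $f$ are then handled as before.

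By scaling, conditioning and translation we may assume that $s=0$, $h=1$, $|Y_0|<1$ and $[V_1]_{d+\gamma}=1$. Put $\tau_0=0$ and $\tau_j=1\wedge\inf\{t:|Y_t|>2^j\}$ for $j\ge1$. Let
\[
\Gamma_j=\{\tau_j<1\},\qquad D_j=\E\int_{\tau_j}^{\tau_{j+1}}|\beta_t|\,dt,\qquad f_j=V_1\one_{\{0\le t\le1,\,|x|\le2^{j+1}\}}.
\]
The Morrey condition gives $\int_{Q_R}V_1^{\ell_*}\le CR$, so $\|f_j\|_{\ell_*}\le C2^{j/\ell_*}$. Apply \eqref{kr3} with the drift stopped at $\tau_{j+1}$, and then Young's inequality:
\[
\E\int_{\tau_j}^{\tau_{j+1}}V_1(t,Y_t)\,dt\le C\big(2^j\PP(\Gamma_j)\big)^{1/\ell_*}\big(\PP(\Gamma_j)+D_j\big)^{1-1/\ell_*}\le C\big(2^j\PP(\Gamma_j)+D_j\big).
\]
It remains to sum over $j$. We have $\sum_jD_j=\E\int_0^1|\beta|$ and
\[
\sum_j2^j\PP(\Gamma_j)\le1+2\,\E\sup_{t\le1}|Y_t|\le C\Big(1+\E\int_0^1|\beta_t|\,dt\Big).\qedhere
\]
\end{proof}

\subsection{Self-improvement}

\begin{lemma}\label{lem_imp}
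For every $p>1$ there is $\theta=\theta(d,\alpha,p)>0$ with the following property. Let $Y$ be a perturbed stable process such that, for some $h_1>0$,
\begin{equation}\label{moder}
\E\Big[\int_t^{t+h}|\beta_u|\,du\;\Big|\;\F_t\Big]\le\theta h^{1/\alpha}\qquad(t\ge s,\ h\le h_1).
\end{equation}
Then $\E\int_{s'}^T|f(t,Y_t)|\,dt<\infty$ for all $f\in L^p(\R^{1+d})$ and $s<s'<T$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $p\gamma>\gamma+\varepsilon$. Then choose $a>1$ with $d/a>d-\varepsilon$ and $(d+\alpha)/a>d$. Let $\theta\le1/2$ and $r_1^\alpha=h_1\wedge(s'-s)$. Constants $K$ may depend on $r_1$, $\theta$ and $T$.

\emph{Step 1.} Fix $t\in[s',T]$, and for $r\le r_1$ put $m(r)=\sup_y\PP(|Y_{t-r^\alpha}-y|\le r)$. Write
\[
Y_{t-(\theta r)^\alpha}-y=r(w+\zeta+\psi),\qquad w=(Y_{t-r^\alpha}-y)/r,
\]
where $r\zeta$ and $r\psi$ are the increments of $Z$ and of $\int\beta$. Let $\F=\F_{t-r^\alpha}$. The variable $\zeta$ is independent of $\F$, and its density is at most $C(1+|\cdot|)^{-d-\alpha}$. Writing $(\int|\beta|)^n$ as $n!$ times an integral over ordered times and applying \eqref{moder} repeatedly (Khasminskii's argument), we get $\E[|\psi|^n\mid\F]\le n!\,\theta^n$. Now
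\[
\one_{\{|w+\zeta+\psi|\le\theta\}}\le(2+|\psi|/\theta)^{d+\alpha}(1+|w+\zeta|/\theta)^{-d-\alpha}.
\]
By H\"older's inequality, with $C$ independent of $\theta$,
\[
\PP(|w+\zeta+\psi|\le\theta\mid\F)\le C\Big(\int\frac{(1+|z|)^{-d-\alpha}\,dz}{(1+|w+z|/\theta)^{d+\alpha}}\Big)^{1/a}\le\frac{C\theta^{d/a}}{(1+|w|)^{(d+\alpha)/a}}.
\]
For the last step, split the integral at $|z|=|w|/2$. The variable $w$ lies in any given unit ball with probability at most $m(r)$, and $(d+\alpha)/a>d$. Hence $m(\theta r)\le C\theta^{d/a}m(r)$.

Fix $\theta$ so small that $C\theta^{d/a}\le\theta^{d-\varepsilon}$. Iteration gives $m(r)\le Kr^{d-\varepsilon}$. By \eqref{kernel},
\begin{equation}\label{dens}
\sup_y\E\,p_{r^\alpha}(Y_{t-r^\alpha}-y)\le Cr^{-d}m(r)\le Kr^{-\varepsilon},\qquad r\le r_1 .
\end{equation}

\emph{Step 2.} Let $\mu_t$ be the law of $Y_t$. Formula \eqref{ito} for $\varphi(u,\cdot)=P_{t-u}g$, $g\in C_c^\infty$, yields
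\[
\|\mu_t-P_{r^\alpha}\mu_{t-r^\alpha}\|_{TV}\le C\int_{t-r^\alpha}^t(t-u)^{-1/\alpha}\,\E|\beta_u|\,du .
\]
The integral of the right-hand side over $t\in[s',T]$ is at most $Kr^\gamma$. Let $\mathfrak m=\mu_t(dx)\,dt$ on $[s',T]\times\R^d$. Together with \eqref{dens}, we obtain for every Borel set $S$
\[
\mathfrak m(S)\le K(r^{-\varepsilon}|S|+r^\gamma),\qquad r\le r_1 .
\]
Optimizing in $r$ and using that $\mathfrak m$ is finite, we get $\mathfrak m(S)\le K|S|^{\gamma/(\gamma+\varepsilon)}$. If $\|f\|_p\le1$, then $\mathfrak m(|f|>\lambda)\le K\lambda^{-p\gamma/(\gamma+\varepsilon)}$, which is integrable at infinity.
\end{proof}

\subsection{End of the proof}
Enlarging $M$, we may assume that $\|V_2\|_{d/\gamma}\le\delta$. Let $V$ be the sum of all the terms other than $M$ in the bound on $|b|$. Fix $q_0\in(\gamma,q]$ smaller than the least integer exceeding $\gamma$; in particular $q_0<d$. Then $[V]_{q_0}\le C\delta$, and $\mathcal K(V)\le C\delta$ by Lemma \ref{lem_lin}. Fix $0<\eta<\min\{1,q_0/\gamma-1\}$. For small $\delta$, Theorem \ref{thm1} applies with $(q_0,\eta)$. It remains to verify \eqref{class} for an arbitrary weak solution $X$.

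Choose $h_1$ so that $Mh\le\delta h^{1/\alpha}$ for $h\le h_1$. Fix $t\ge s$ and stop the drift at the time $\sigma_n$ when $\int_t^\cdot|\beta|$ reaches $n$. The finite number $B=\E\int_t^{(t+h)\wedge\sigma_n}|\beta|$ satisfies
\[
B\le C\delta(h^{1/\alpha}+B)+\delta h^{1/\alpha}.
\]
So $B\le C\delta h^{1/\alpha}$ if $\delta$ is small. Letting $n\to\infty$ and conditioning, we obtain \eqref{moder} with $C\delta$ in place of $\theta$.

Let $p=q_0/(\gamma(1+\eta))>1$, and decrease $\delta$ so that $C\delta\le\theta(d,\alpha,p)$. Since $|b|^{1+\eta}\in L^p_{\rm loc}$ and the paths of $X$ are bounded, Lemma \ref{lem_imp} gives $\int_{s'}^T|b(t,X_t)|^{1+\eta}dt<\infty$ a.s.\ for each $s'>s$. By Proposition \ref{prop2}, the expectation of this integral is bounded independently of $s'$. Letting $s'\downarrow s$ gives \eqref{class}. \qed

\section{Proof of Theorem \ref{thm3}}

\subsection{Preliminaries}
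We construct a solution of the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t\mu+A\mu+\dv F=0\quad\text{on }[1,2]\times\R^d
\end{equation}
with $F=b\mu$. Here $\mu\in C([1,2];L^1)$ and $F\in L^1([1,2]\times\R^d)$. The equation is tested against $C_b^2(\R^d)$ and integrated in time.

Fix $0<\kappa\le1$ so small that $C_1\kappa\le\delta/2$, where $C_1=C_1(d,\alpha,q)\ge1+|B_1|$ is the constant in \eqref{bumpM} below. A \emph{bump} is a vector field $\kappa r^{-\gamma}\one_{B_r(y)}\,e$ on $\R^d$, with $r>0$, $y\in\R^d$ and $|e|=1$.

By dominated convergence and the identity $\int z\Phi(z)dz=0$,
\[
\lim_{\Lambda\to\infty}\int\Big(\big|(\Lambda-\kappa\one_{B_1}(z))e-z/\alpha\big|-\Lambda\Big)\Phi(z)\,dz=-\kappa\int_{B_1}\Phi<0 .
\]
We can therefore fix $\Lambda\ge1$ and $c\in(0,1/2)$ such that, for all unit vectors $e$,
\begin{equation}\label{gain}
\int\big|(\Lambda-\kappa\one_{B_1}(z))e-z/\alpha\big|\,\Phi(z)\,dz\le(1-2c)\Lambda .
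\end{equation}
Put $m_1=\int|z|\Phi(z)dz$, and fix $\lambda\in(0,1)$ with $2m_1\lambda\le c$.

Let $\bar\mu_t=p_t(\cdot-(t-1)e_1)$. We call a triple $(\mu,b,R)$ \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item $\mu\in C([1,2];L^1)$ is bounded, $\mu_t=\bar\mu_t$ for $t=1,2$, and $\mu\ge\omega\bar\mu$ for some $\omega>1/2$;
\item $b$ is bounded, vanishes for $t\notin[1,2]$ and satisfies $[b]_q<\delta$, and each $b(t,\cdot)$ is zero or a bump, with parameters that are Borel in $t$;
\item $R\in L^1([1,2]\times\R^d)$, and $(\mu,b\mu+R)$ solves \eqref{FP}.
\end{enumerate}
Each $\mu_t$ is then a probability density. The triple $(\bar\mu,0,e_1\bar\mu)$ is admissible. The aim is to remove the error $R$.

An \emph{elementary flux} is a vector field
\[
H(t,x)=\frac{m}{|J|}\one_J(t)\,Le\int_0^1\Phi_{\lambda L}(x-x_0-\xi Le)\,d\xi,
\]
where $J\subset[1,2]$ is an interval, $m>0$, $0<L<1$, $|e|=1$ and $x_0\in\R^d$. Note that $\|H\|_1=mL$.

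\begin{lemma}\label{lem_dec}
For $R\in L^1([1,2]\times\R^d;\R^d)$ and $\varepsilon>0$ there are finitely many elementary fluxes $H_j$ with $\|R-\sum_jH_j\|_1\le\varepsilon$ and $\sum_j\|H_j\|_1\le\|R\|_1$.
\end{lemma}

\begin{proof}
For fixed $e$ and $|J|=L\to0$, the fields $H/\|H\|_1$ equal $e$ times the translates of an approximate identity on $\R^{1+d}$. Hence $\sup_H\int H\cdot\varphi/\|H\|_1=\|\varphi\|_\infty$ for every vector field $\varphi\in L^\infty$. By the Hahn--Banach theorem, the closed convex hull of the elementary fluxes of norm one is the unit ball of $L^1$.
\end{proof}

\subsection{The main step}

\begin{lemma}\label{lem_step}
Given an admissible triple $(\mu,b,R)$, an elementary flux $H$ and $\varepsilon>0$, there is an admissible triple $(\mu',b',R')$ such that
\begin{gather}
\|R'-(R-H)\|_1\le(1-c)\|H\|_1+\varepsilon,\qquad\|b'\mu'-b\mu\|_1\le\|H\|_1+\varepsilon,\label{step1}\\
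\sup_t\|\mu'_t-\mu_t\|_1\le\varepsilon,\qquad|\{t:b'(t,\cdot)\ne b(t,\cdot)\}|\le\varepsilon .\label{step2}
\end{gather}
\end{lemma}

\begin{proof}
Put $a=\lambda L$ and $x_1=x_0+Le$. We choose a large integer $n$ and then a small $r\in(0,a)$. We write $o(1)$ for quantities that vanish when first $r\to0$ and then $n\to\infty$.

\emph{Step 1: the parcel.} Divide $J$ into $n$ equal intervals. On each of them define a centre $y(t)$ and a width $\sigma(t)$ in four consecutive phases:
\begin{enumerate}
\item $y=x_0$, and $\sigma$ decreases linearly from $a$ to $r$ in time $r^\alpha$;
\item $\sigma=r$, and $y$ moves to $x_1$ with velocity $\Lambda r^{-\gamma}e$, which takes time $Lr^\gamma/\Lambda$;
\item $y=x_1$, and $\sigma$ increases linearly to $a$ in time $r^\alpha$;
\item $y=x_1$ and $\sigma=a$ for the rest of the interval.
\end{enumerate}
For small $r$ the first three phases fit in the first half of the interval. Let $S\subset J$ be the union of the second phases, so that $|S|=nLr^\gamma/\Lambda$.

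Differentiating $p_{\sigma^\alpha}=\sigma^{-d}\Phi(\cdot/\sigma)$ in $\sigma$ gives $A\Phi_\sigma=\alpha^{-1}\sigma^{-\alpha}\dv(x\Phi_\sigma)$. Hence, on each of the $n$ intervals, $\pi_t:=\Phi_{\sigma(t)}(\cdot-y(t))$ satisfies
\[
\partial_t\pi+A\pi+\dv(v\pi)=0,\qquad v=\dot y+\Big(\frac{\dot\sigma}\sigma-\frac1{\alpha\sigma^\alpha}\Big)(x-y).
\]
On the same interval let $\pi^0_t$ interpolate linearly in $t$ between $\Phi_a(\cdot-x_0)$ and $\Phi_a(\cdot-x_1)$. Then
\[
\frac mn\,\partial_t\pi^0=\frac m{|J|}\big(\Phi_a(\cdot-x_1)-\Phi_a(\cdot-x_0)\big)=-\dv H,\qquad A\pi^0=\dv D,
\]
with $\|D(t,\cdot)\|_1\le m_1a^{-\gamma}$. Set $\pi$, $\pi^0$ and $D$ equal to zero for $t\notin J$. The function $w=\frac mn(\pi-\pi^0)$ vanishes at the ends of each of the $n$ intervals. It is therefore continuous in $L^1$, and $(w,\frac mn(v\pi+D)-H)$ solves \eqref{FP}.

\emph{Step 2: the new triple.} Put
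\[
\hat b=\kappa r^{-\gamma}\one_S(t)\one_{B_r(y(t))}(x)\,e,\qquad b'=\one_{S^c}(t)\,b+\hat b,\qquad\mu'=\mu+w .
\]
Then
\[
b'\mu'-b\mu=\frac mn\hat b\pi+\mathcal E,\qquad\mathcal E:=\one_{S^c}bw-\one_Sb\mu+\hat b\Big(\mu-\frac mn\pi^0\Big).
\]
So (c) holds with
\[
R':=R-H+\frac mn(v-\hat b)\pi+\frac mnD-\mathcal E .
\]
We have $\|w_t\|_1\le2m/n$ and $|S|=o(1)$, which gives \eqref{step2}. Since $a<1$, we have $\pi^0\le K\bar\mu$ with $K$ independent of $n$ and $r$. Thus $w\ge-(Km/n)\bar\mu$, and (a) holds for large $n$.

\emph{Step 3: proof of \eqref{step1}.} The functions $b$, $\mu$ and $\pi^0$ are bounded independently of $n$ and $r$, and $\|\hat b\|_1\le Cnr^d$. Hence $\|\mathcal E\|_1+\frac mn\|D\|_1=o(1)$. Also $\frac mn\|\hat b\pi\|_1\le m\kappa L/\Lambda\le\|H\|_1$. This proves the second inequality.

In the second phase, with $z=(x-y)/r$, we have $v-\hat b=r^{-\gamma}\big((\Lambda-\kappa\one_{B_1}(z))e-z/\alpha\big)$. By \eqref{gain}, each such phase contributes at most $(1-2c)L$ to $\|(v-\hat b)\pi\|_1$. In the other phases $\hat b=0$ and $\int|v|\pi\,dx\le m_1(|\dot\sigma|+\sigma^{-\gamma})$. On each of the $n$ intervals they contribute at most
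\[
m_1(2a+2r+a^{-\gamma}/n)\le cL+o(1).
\]
Therefore $\frac mn\|(v-\hat b)\pi\|_1\le(1-c)mL+o(1)$, which proves the first inequality.

\emph{Step 4: the Morrey norm.} Let $\ell=q/\gamma$. For a cylinder $Q$ of radius $\rho$ put $\mathcal N(f,Q)=\rho^\gamma(\fint_Q|f|^\ell)^{1/\ell}$, so that $\mathcal N(b',Q)\le\mathcal N(b,Q)+\mathcal N(\hat b,Q)$. Once $n$ is fixed, choose $\rho_0$, independent of $r$, with
\[
\|b\|_\infty\rho_0^\gamma\le\delta/4,\qquad 4\rho_0^\alpha<|J|/n .
\]

If $\rho\le r$, then $\mathcal N(\hat b,Q)\le\kappa$. If $r<\rho\le\rho_0$, then $Q$ meets at most one second phase, and the moving ball meets $Q$ during a time at most $4\rho r^\gamma$. Hence
\begin{equation}\label{bumpM}
\mathcal N(\hat b,Q)^\ell\le C\rho^{q-d-\alpha}\cdot\kappa^\ell r^{-q}\cdot r^d\cdot\rho r^\gamma=C\kappa^\ell(r/\rho)^{d+\gamma-q}\le(C_1\kappa)^\ell .
\end{equation}
In both cases $\mathcal N(b',Q)\le3\delta/4$.

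Finally, $\|\hat b\|_\ell^\ell\le Cnr^{d+\gamma-q}\to0$ as $r\to0$, because $q<d+\gamma$. So $\sup_{\rho>\rho_0}\mathcal N(\hat b,Q)\to0$. As $[b]_q<\delta$, we get $[b']_q<\delta$ for small $r$. This proves (b).
\end{proof}

\subsection{End of the proof}
Start from $(\bar\mu,0,e_1\bar\mu)$. Given an admissible triple $(\mu^k,b^k,R^k)$, decompose $R^k$ by Lemma \ref{lem_dec}, and apply Lemma \ref{lem_step} to the fluxes $H_j$ one after another. With small enough tolerances we obtain an admissible triple such that
\[
\|R^{k+1}\|_1\le(1-c)\|R^k\|_1+2^{-k},\qquad\|b^{k+1}\mu^{k+1}-b^k\mu^k\|_1\le\|R^k\|_1+2^{-k},
\]
and such that \eqref{step2} holds between the two triples with $\varepsilon=2^{-k}$.

It follows that $\sum_k\|R^k\|_1<\infty$, that $b^k\mu^k$ converges in $L^1$, and that $\mu^k\to\mu$ in $C([1,2];L^1)$ with $\mu\ge\bar\mu/2$. By the Borel--Cantelli lemma, for a.e.\ $t$ the field $b^k(t,\cdot)$ is eventually independent of $k$. Let $b(t,\cdot)$ be this field, and put $b(t,\cdot)=0$ for the remaining $t$. Fatou's lemma gives $[b]_q\le\delta$. The other two bounds in the theorem hold because each $b(t,\cdot)$ is zero or a bump. The limit of $b^k\mu^k$ is $b\mu$, so $(\mu,b\mu)$ solves \eqref{FP}.

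By Lemma \ref{lem_sup}, there is a weak solution $X$ on $[1,2]$ with drift $b$ and marginals $\mu_t$. Since $\mu_1=\bar\mu_1$ and $\mu_2=\bar\mu_2$,
\[
\E\int_1^2b(t,X_t)\,dt=\E X_2-\E X_1=e_1 .
\]
Fix $\eta$ as in Theorem \ref{thm1}. We may assume from the outset that $\delta$ is small. Hypothesis ($\mathbf H$) holds with $M=\delta$, so that $h_0=1$. If $\int_1^2|b(t,X_t)|^{1+\eta}dt$ were a.s.\ finite, \eqref{apriori} would give $1\le C\delta$, which is false. So this integral is infinite with positive probability.

Now fix $x\in\R^d$. Multiply $\PP$ by the positive $\F_1$-measurable density $p_1(X_1-x)/p_1(X_1)$. Then $X$ is still a weak solution on $[1,2]$, and $X_1$ has density $p_1(\cdot-x)$. Using independent randomness, define $X$ on $[0,1]$ as the stable bridge from $x$ to $X_1$. Since $b=0$ for $t<1$, the result is a weak solution on $[0,2]$ started at $x$. It violates \eqref{class} with positive probability, so its law differs from the law $\PP_{0,x}$ of Theorem \ref{thm1}. \qed

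\appendix
\section{A superposition principle}

Results of the following type are due to Figalli \cite{F} and Trevisan \cite{T} for diffusions, and to R\"ockner--Xie--Zhang \cite{RXZ} for non-local operators. We need only $b\mu\in L^1$, and prove this version by the usual regularization scheme.

\begin{lemma}\label{lem_sup}
Let $(\mu,b\mu)$ solve \eqref{FP}, where the $\mu_t$ are a.e.\ positive probability densities. Then there is a weak solution on $[1,2]$ with drift $b$ and marginals $\mu_t$.
\end{lemma}

\begin{proof}
Let $F=b\mu$. For $t>2$ put $F_t=0$ and $\mu_t=P_{t-2}\mu_2$. Choose a probability density $\varrho$ such that $\int_1^2|F_t|\,dt$ is bounded by a multiple of $\varrho$. For $0<\varepsilon<1$ and $t\in[1,2]$ set
\[
\mu^\varepsilon_t=(1-\varepsilon)\fint_t^{t+\varepsilon}P_\varepsilon\mu_u\,du+\varepsilon P_t\varrho,\qquad
F^\varepsilon_t=(1-\varepsilon)\fint_t^{t+\varepsilon}P_\varepsilon F_u\,du .
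\]
This pair solves \eqref{FP}. We have $p_\varepsilon\le K_\varepsilon p_t$ for $t\in[1,2]$, so $b_\varepsilon:=F^\varepsilon/\mu^\varepsilon$ is bounded. It is also locally Lipschitz in $x$, uniformly in $t$.

Let $X^\varepsilon$ be the strong solution with drift $b_\varepsilon$ and initial law $\mu_1^\varepsilon$. Testing with $e^{i\xi\cdot x}$, we see that its marginals and the densities $\mu^\varepsilon_t$ both solve
\[
\mathfrak m_t=P_{t-1}\mu_1^\varepsilon-\int_1^t\dv P_{t-u}(b_\varepsilon\mathfrak m_u)\,du .
\]
Since $\|\nabla p_t\|_1=Ct^{-1/\alpha}$, Gronwall's inequality in total variation shows that they coincide.

As $\varepsilon\to0$, we have $\mu^\varepsilon\to\mu$ in $C([1,2];L^1)$ and $F^\varepsilon\to F$ in $L^1$. Along a sequence $\varepsilon_n$ both converge a.e., and so $b_{\varepsilon_n}\to b$ a.e. In particular $b^*:=\sup_n|b_{\varepsilon_n}|$ is finite a.e. Each $b_{\varepsilon_n}$ is bounded, and
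\[
\int_{\{|b_{\varepsilon_n}|>k\}}|b_{\varepsilon_n}|\,\mu^{\varepsilon_n}\le\|F^{\varepsilon_n}-F\|_1+\int_{\{b^*>k\}}|F| .
\]
Thus the functions $b_{\varepsilon_n}(t,X_t^{\varepsilon_n})$ are uniformly integrable, and Lemma \ref{lem_stab} applies.
\end{proof}

\begin{thebibliography}{RXZ}
\bibitem[A]{A} D.~R.~Adams, Weighted nonlinear potential theory, Trans. Amer. Math. Soc. 297 (1986).
\bibitem[BJ]{BJ} K.~Bogdan, T.~Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, Comm. Math. Phys. 271 (2007).
\bibitem[BCD]{BCD} E.~Bru\`e, M.~Colombo, C.~De Lellis, Positive solutions of transport equations and classical nonuniqueness of characteristic curves, Arch. Ration. Mech. Anal. 240 (2021).
\bibitem[BG]{BG} O.~Butkovsky, S.~Gallay, Weak existence for SDEs with singular drifts and fractional Brownian or L\'evy noise beyond the subcritical regime, arXiv:2311.12013.
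\bibitem[CW]{CW} Z.-Q.~Chen, L.~Wang, Uniqueness of stable processes with drift, arXiv:1309.6414.
\bibitem[CR]{CR} R.~Coifman, R.~Rochberg, Another characterization of BMO, Proc. Amer. Math. Soc. 79 (1980).
\bibitem[F]{F} A.~Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, J. Funct. Anal. 254 (2008).
\bibitem[GG]{GG} L.~Galeati, M.~Gerencs\'er, Solution theory of fractional SDEs in complete subcritical regimes, arXiv:2207.03475.
\bibitem[HR]{HR} E.~Hess-Childs, K.~Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.
\bibitem[JKY]{JKY} J.-F.~Jabir, D.~Kinzebulatov, C.~Yue, Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type drifts, and local blow-ups, arXiv:2610.17319.
\bibitem[KS]{KS} P.~Kim, R.~Song, Stable process with singular drift, Stochastic Process. Appl. 124 (2014).
\bibitem[K1]{K1} D.~Kinzebulatov, Parabolic equations and SDEs with time-inhomogeneous Morrey drift, arXiv:2301.13805.
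\bibitem[K2]{K2} D.~Kinzebulatov, Non-local parabolic equations with singular (Morrey) time-inhomogeneous drift, arXiv:2405.08652.
\bibitem[KM]{KM} D.~Kinzebulatov, K.~R.~Madou, On admissible singular drifts of symmetric $\alpha$-stable process, Math. Nachr. 295 (2022).
\bibitem[KY]{KY} D.~Kinzebulatov, C.~Yue, Non-local SDEs, critical drifts and local blow-ups, arXiv:2606.02786.
\bibitem[Kr1]{Kr1} N.~V.~Krylov, On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$, Ukr. Mat. Zh. 72 (2020).
\bibitem[Kr2]{Kr2} N.~V.~Krylov, Once again on weak solutions of time inhomogeneous It\^o's equations with VMO diffusion and Morrey drift, arXiv:2304.04634.
\bibitem[Kr3]{Kr3} N.~V.~Krylov, On parabolic Adams's, the Chiarenza--Frasca theorems, and some other results related to parabolic Morrey spaces, arXiv:2110.09555.
\bibitem[Kr4]{Kr4} N.~V.~Krylov, On nondegenerate It\^o processes with moderated drift, arXiv:2303.07252.
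\bibitem[L]{L} H.~L\"u, Non-uniqueness for nonlinear Fokker--Planck equations and their associated distribution-dependent SDEs, arXiv:2606.31500.
\bibitem[LR]{LR} H.~L\"u, M.~R\"ockner, Sharp non-uniqueness in law for stochastic differential equations on the whole space, arXiv:2510.08248.
\bibitem[LZ]{LZ} D.~Luo, G.~Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.
\bibitem[MS]{MS} S.~Modena, G.~Sattig, Convex integration solutions to the transport equation with full dimensional concentration, arXiv:1902.08521.
\bibitem[MSz]{MSz} S.~Modena, L.~Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, Ann. PDE 4 (2018).
\bibitem[N]{N} J.~Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954).
\bibitem[P]{P} N.~I.~Portenko, Some perturbations of drift-type for symmetric stable processes, Random Oper. Stochastic Equations 2 (1994).
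\bibitem[RXZ]{RXZ} M.~R\"ockner, L.~Xie, X.~Zhang, Superposition principle for non-local Fokker--Planck--Kolmogorov operators, Probab. Theory Related Fields 178 (2020).
\bibitem[RZ]{RZ} M.~R\"ockner, G.~Zhao, SDEs with critical time dependent drifts: weak solutions, Bernoulli 29 (2023).
\bibitem[T]{T} D.~Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, Electron. J. Probab. 21 (2016).
\end{thebibliography}

\end{document}
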